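\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}

\title{Nonnormal tail approximation by exchangeable pairs without smoothness
or boundedness, with application to the Curie--Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an exchangeable pair satisfies $E(W-W'|W)=\lambda(g(W)+R)$, and let
$Y$ have density proportional to $\exp(-\int_0^x g)$. We prove that for every
$r\ge2$,
\[
\sup_z\big|P(W>z)^{1/r}-P(Y>z)^{1/r}\big|\le C\eps_r ,
\]
where $\eps_r$ is the $L^r$ size of the usual error terms of Stein's method. The
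difference $W-W'$ may be unbounded and $g$ may be discontinuous. The constant is
absolute for nondecreasing $g$, and it depends only on $g$ if monotonicity fails
on a bounded set. Uniform and nonuniform Berry--Esseen bounds follow, as does a
Cram\'er type moderate deviation theorem. At $r=1$ a logarithmic factor appears,
and an example shows that it is needed. For the critical Curie--Weiss model with
unbounded spins we bound the relative error of the tail throughout the moderate
deviation range.
\end{abstract}

\section{Introduction and main results}\label{s1}

Consider a random variable $W$ whose law is to be approximated, and suppose that
it belongs to an exchangeable pair $(W,W')$. Write $\Delta=W-W'$ and assume
$0<E\Delta^2<\infty$. Given a constant $\lambda>0$ and a function $g$ on the real
line, define $R$, $S$ and $D$ by
\begin{equation}\label{def}
E(\Delta|W)=\lambda(g(W)+R),\quad
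E(\Delta^2|W)=2\lambda(1+S),\quad
E(\Delta\Delta^*|W)=2\lambda D .
\end{equation}
Here $\Delta^*\ge|\Delta|$ is any symmetric function of $(W,W')$ with
$E|\Delta|\Delta^*<\infty$; the standard choice is $\Delta^*=|\Delta|$. When these
three quantities are small, $W$ should be close to a random variable $Y$ with
density
\begin{equation}\label{dens}
p(x)=c_1e^{-G(x)},\qquad G(x)=\int_0^xg(t)\,dt ,
\end{equation}
where $c_1$ normalizes $p$.

For linear $g$ this is the normal approximation of \citet{St}. The nonlinear case
is due to \citet{CS} and \citet{EL}. Chatterjee and Shao take $g$ nondecreasing
and assume that
\begin{equation}\label{H3}
\min(1/c_1,1/|g(x)|)\,(|x|+3/c_1)\,|g'(x)|\le c_3\qquad\text{for all }x .
\end{equation}
Their Theorem 1.1 bounds the Wasserstein distance. Their Theorem 1.2 bounds the
Kolmogorov distance, when $|\Delta|\le\delta$, by
\begin{equation}\label{CSb}
3E|S|+2E|R|/c_1+c_1\max(1,c_3)\delta
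+\delta^3\lambda^{-1}\{(2+c_3/2)E|g(W)|+c_1c_3/2\}.
\end{equation}
\citet{SZ} introduced $D$ and allowed unbounded $\Delta$. They proved
\begin{equation}\label{SZb}
\sup_z|P(W\le z)-P(Y\le z)|\le E|S|+E|R|/c_1+2E|D|
\end{equation}
for nondecreasing $g$ with $2(g')^2\ge gg''$ and $gp\to0$ at the ends of the
support. Nonuniform bounds were given by \citet{LLWC} and \citet{TT}.
\citet{Ei} treats a nonmonotone cubic $g$ with bounded $\Delta$; see \citet{MZ}
for a related bound in critical random graphs. Relative errors of tails were
studied by \citet{CFS} and \citet{Zh} for the normal law, the latter with
unbounded $\Delta$. \citet{SZZ} obtained them for nonnormal laws, under bounded
$\Delta$, growth conditions on $g$ and $g'$, and pointwise bounds on $R$ and $S$.

Our purpose is to control absolute and relative errors by one inequality, with no
smoothness of $g$ and no bound on $\Delta$. We use one of the following
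conditions, of which the first implies the second.
\begin{itemize}
\item[(G1)] $g$ is nondecreasing, takes both signs, and $g(0)=0$.
\item[(G2)] $g$ has bounded variation on bounded intervals, and for some $L>0$ it
is nondecreasing on $(-\infty,-L]$ and on $[L,\infty)$, with $g(-L)<0<g(L)$.
\end{itemize}
Condition (G1) covers every positive log-concave density with mode at $0$.
Condition (G2) admits multimodal densities. Unless stated otherwise, $C$ and $c$
denote positive constants that are \emph{absolute under} (G1) and \emph{depend
only on $g$ under} (G2). Put
\begin{equation}\label{epsr}
\xi=|S|+\frac{|R|}{c_1+|g(W)|},\qquad \eps_r=\|\xi\|_r+\|D\|_r ,
\end{equation}
where $\|X\|_r=(E|X|^r)^{1/r}$. The main result is as follows.

\begin{theorem}\label{t1}
Assume \textup{(G2)}. For every $1<r<\infty$,
\begin{equation}\label{main}
\sup_z\big|P(W>z)^{1/r}-P(Y>z)^{1/r}\big|\le\frac{Cr}{r-1}\,\eps_r .
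\end{equation}
\end{theorem}

Replacing $W$ by $-W$ gives the same statement for lower tails. Since the constant
stays bounded as $r\to\infty$, we may let $r$ depend on $z$.

\begin{corollary}\label{c1}
Assume \textup{(G2)}.
\begin{itemize}
\item[(i)] For all $z$,
\[
|P(W>z)-P(Y>z)|\le C\big\{\eps_2P(Y>z)^{1/2}+\min(P(W>z),\eps_2^2)\big\}.
\]
\item[(ii)] Let $r=\max\{2,-\log P(Y>z)\}$. If $\eps_r\le c$, then
\[
\Big|\log\frac{P(W>z)}{P(Y>z)}\Big|\le Cr\eps_r .
\]
\item[(iii)] Under \textup{(G1)}, for every Lipschitz function $h$,
\[
|Eh(W)-Eh(Y)|\le C\|h'\|_\infty(\|W\|_2+1/c_1)\,\eps_2 .
\]
\end{itemize}
\end{corollary}

By Markov's inequality, (i) gives nonuniform bounds of order $\eps_2z^{-m}$
whenever $E|W|^{2m}<\infty$. Part (ii) is a Cram\'er type theorem; as far as we
know, it is the first for nonnormal limits and unbounded pairs. It remains valid
beyond the Cram\'er range $r\eps_r\le1$. The idea of reaching moderate deviations
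through $L^r$ estimates with growing $r$ comes from \citet{FK}, who use
$r$-Wasserstein distances to the normal law.

Theorem \ref{t1} is obtained by iterating a conditional Berry--Esseen bound. Let
$\ell_r=r/(r-1)$ for $r>1$, and let $\ell_1=\log(e+1/E|D|)$.

\begin{theorem}\label{t2}
Assume \textup{(G2)}. Let $r,s\in[1,\infty)$ and $y\in[-\infty,\infty)$, and
suppose that $\pi=P(W>y)>0$. Then
\begin{equation}\label{cond}
\sup_z|P(W>z\,|\,W>y)-P(Y>z\,|\,Y>y)|
\le C\big(\pi^{-1/s}\|\xi\|_s+\ell_r\pi^{-1/r}\|D\|_r\big).
\end{equation}
In particular, for every $r\ge1$,
\begin{equation}\label{BE}
\sup_z|P(W\le z)-P(Y\le z)|\le C\big(E\xi+\ell_r\|D\|_r\big).
\end{equation}
\end{theorem}

So the condition $2(g')^2\ge gg''$ in \eqref{SZb} can be dropped if $D$ is measured
in $L^r$ for some $r>1$, or in $L^1$ with a logarithm. Section \ref{s3} shows that
this cost cannot be avoided. There is no logarithm when the steps are small.

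\begin{theorem}\label{t3}
Assume \textup{(G1)}. For every $\delta>0$,
\begin{equation}\label{lind}
\sup_z|P(W\le z)-P(Y\le z)|\le
C\big\{E|S|+E|R|/c_1+c_1\delta+\lambda^{-1}E\Delta^2\one(|\Delta|>\delta)\big\}.
\end{equation}
\end{theorem}

Up to an absolute constant, \eqref{lind} improves \eqref{CSb}: condition
\eqref{H3}, the constant $c_3$ and the terms in $\delta^3$ are all gone. For a
suitable $\delta$ the last two terms of \eqref{lind} are at most
$2(c_1E|\Delta|^3/\lambda)^{1/2}$. Hence the convergence criterion in Theorem 1.1
of \citet{CS} needs nothing beyond (G1).

We note the limits of these comparisons. Our constants are not made explicit, and
we treat only densities that are positive on the whole line. Where \eqref{SZb}
applies, it is better than the case $r=1$ of \eqref{BE} by the factor $\ell_1$.
The hypotheses of \citet{SZZ} and \citet{Zh} have a different form and cover other
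couplings, so their theorems are not formal consequences of ours.

Section \ref{s2} applies Theorem \ref{t1} to the Curie--Weiss model, and Section
\ref{s3} gives the example on sharpness. The tools from Stein's method are
developed in Section \ref{s4}, and the theorems are proved in Section \ref{s5}.

\section{Curie--Weiss model with unbounded spins}\label{s2}

Let $\rho$ be a probability measure on the line, and set
\[
\Lambda(t)=\log\int e^{tx}\,d\rho(x),\qquad H(t)=t^2/2-\Lambda(t).
\]
Assume that for some integer $k\ge2$ and constants $A,A_0>0$,
\begin{equation}\label{rho}
H(t)\ge A_0\min(t^2,t^{2k})\ \text{ for all }t,\qquad
H(t)=At^{2k}+O(|t|^{2k+1})\ \text{ as }t\to0 .
\end{equation}
These are the conditions used by \citet{SZ} at the critical temperature. They hold
with $k=2$ for a symmetric sign $\sigma$. They also hold for the unbounded spin
$(\sigma+Z)/\sqrt2$, where $Z$ is an independent standard normal variable. Put
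$\gamma=1/k$ if $H^{(2k+1)}(0)=0$, as happens for symmetric $\rho$, and put
$\gamma=1/(2k)$ otherwise.

Fix a real $\alpha$ and define the inverse temperature by
$1/\beta=1-\alpha n^{1/k-1}$. Let $X=(X_1,\dots,X_n)$ have law proportional to
\[
\exp\Big(\frac{\beta}{2n}(x_1+\dots+x_n)^2\Big)\prod_{i=1}^nd\rho(x_i),
\]
and let $W=n^{1/(2k)-1}(X_1+\dots+X_n)$. The critical point is $\alpha=0$, and the
limit law there was found by \citet{EN}.

\begin{theorem}\label{tcw}
Let $Y$ have density proportional to $\exp(-Ax^{2k}+\alpha x^2/2)$. There are
constants $C,c,n_0$, depending only on $\rho$ and $\alpha$, such that for
$n\ge n_0$ and $2\le r\le n$,
\begin{equation}\label{cw1}
\sup_z\big|P(W>z)^{1/r}-P(Y>z)^{1/r}\big|\le C(r/n)^\gamma ,
\end{equation}
and for $n\ge n_0$ and $0\le z\le cn^{1/(2k)}$,
\begin{equation}\label{cw2}
\Big|\log\frac{P(W>z)}{P(Y>z)}\Big|\le Cn^{-\gamma}\big(1+z^{2k(1+\gamma)}\big).
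\end{equation}
\end{theorem}

For $\alpha=0$ and symmetric $\rho$ of \emph{compact support}, \citet{SZZ} proved
\eqref{cw2} in the smaller range $z\le n^{1/(k(2k+2))}$. The case of signs is also
in \citet{CP}. For unbounded spins, \citet{SZ} gave an absolute error of order
$n^{-1/(2k)}$. For absolute errors with $\alpha\ne0$, see \citet{EL}, \citet{Ei}
and the references there. When $\alpha>0$ the limit is bimodal, so (G2) is needed
in place of (G1). The range in \eqref{cw2} has the best possible order, because
for bounded spins $P(W>z)$ vanishes beyond a multiple of $n^{1/(2k)}$.

\section{Sharpness of the factor $\ell_r$}\label{s3}

\begin{proposition}\label{sharp}
For each $n\ge4$ there are a function $g$ satisfying \textup{(G1)} and an
exchangeable pair such that, with $\Delta^*=|\Delta|$,
\[
R=S=0,\qquad \|D\|_r=(2n)^{-1/r},\qquad
\sup_z|P(W\le z)-P(Y\le z)|\ge c\,\frac{\log n}{n}.
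\]
\end{proposition}

Taking $r=1$, and then $r=1+1/\log(2n)$, shows that the order of $\ell_r$ in
\eqref{BE} is optimal both at $r=1$ and as $r\downarrow1$. In particular
\eqref{SZb} fails for general nondecreasing $g$, even after multiplication by an
absolute constant.

\begin{proof}
Let $x_j=\sum_{i=j+1}^ni^{-1/2}$ for $0\le j\le n$, so that $x_0>\dots>x_n=0$. Let
$d_0=2$, $d_n=0$, and $d_j=\sqrt{j+1}-\sqrt j$ for $0<j<n$. This sequence
decreases. Give $W$ mass $1/(4n)$ at each of $\pm x_0$ and mass $1/(2n)$ at every
other point $\pm x_j$. Give $(W,W')$ mass $j/(4n^2)$ at each ordered pair of
neighboring points at distance $j^{-1/2}$, and put the remaining mass on the
diagonal. Let $\lambda=1/(2n)$.

From $x_j$ with $0<j<n$, the pair moves right by $j^{-1/2}$ with probability
$\lambda j$, and left by $(j+1)^{-1/2}$ with probability $\lambda(j+1)$. From
$x_0$ it moves left by $1$ with probability $2\lambda$. From $0$ it moves by
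$n^{-1/2}$ in each direction with probability $\lambda n$. Therefore
\[
E(\Delta|W=\pm x_j)=\pm\lambda d_j,\qquad S=0,\qquad |D|=\one(|W|=x_0).
\]
For $1\le j\le n$ define $g(x)=d_{j-1}$ on $(x_j,x_{j-1}]$ and $g(-x)=-d_j$ on
$[x_j,x_{j-1})$. Let $g=2$ to the right of $x_0$ and $g=-2$ on $(-\infty,-x_0]$.
Then (G1) holds and $R=0$.

Since $d_i/\sqrt i=1/(2i)+O(i^{-2})$ for $0<i<n$, we have
$G(-x)=\frac12\log(n/j)+O(1)$ on $[x_j,x_{j-1}]$. So the integral of $e^{-G(-x)}$
over each of these $n$ intervals, and over $[x_0,\infty)$, has exact order
$n^{-1/2}$. As $G(x)\ge G(-x)$ for $x\ge0$, it follows that $c_1\ge cn^{-1/2}$. For
$1\le j\le n/2$ and $x\ge x_j$,
\[
G(x)-G(-x)\ge\sum_{i=j+1}^{2j}\frac{d_{i-1}-d_i}{\sqrt i}
\ge\frac{d_j-d_{2j}}{\sqrt{2j}}\ge\frac cj ,
\]
because $d_j\ge0.41/\sqrt j$ and $d_{2j}\le0.36/\sqrt j$. Consequently
\[
P(Y<0)-P(Y>0)=c_1\int_0^\infty e^{-G(-x)}\big(1-e^{G(-x)-G(x)}\big)\,dx
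\ge\frac cn\sum_{j\le n/2}\frac1j .
\]
Since $W$ is symmetric, this proves the proposition.
\end{proof}

\section{The Stein method for rough densities}\label{s4}

Throughout, (G2) is assumed, and
\[
M(x)=P(W>x),\qquad T(x)=P(Y>x),\qquad F=1-T.
\]
For use in Theorem \ref{t3}, in this section we require only $\Delta^*\ge0$ in
place of $\Delta^*\ge|\Delta|$, and we put
\[
\tau=(2\lambda)^{-1}E\Delta^2\one(|\Delta|>\Delta^*).
\]
In Theorems \ref{t1} and \ref{t2} we have $\tau=0$.

The argument has two parts. The derivative of the Stein solution turns out to be
monotone up to a correction of size $\int|g|$ (Lemma \ref{key}). That correction
is unbounded, but the pair forces the tail of $W$ to decay fast enough to absorb
it (Lemma \ref{decay}).

\subsection{The Stein identity}

Let $J=[\min(W,W'),\max(W,W'))$. By exchangeability,
\begin{align}
q(x)&:=E[(g(W)+R)\one(W>x)]=(2\lambda)^{-1}E[|\Delta|\one(x\in J)]\ge0,\label{q}\\
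K(x)&:=E[D\one(W>x)]=(4\lambda)^{-1}E[|\Delta|\Delta^*\one(x\in J)]\ge0.\label{K}
\end{align}
Also $E(g(W)+R)=ED=0$ and $\int q=1+ES$. Up to normalization, $q$ is the zero bias
density of \citet{GR}, adapted to a nonlinear $g$. For bounded $f$,
\begin{equation}\label{anti}
E[(g(W)+R)f(W)]=(2\lambda)^{-1}E[\Delta(f(W)-f(W'))].
\end{equation}
This is nonnegative if $f$ is nondecreasing, and it equals $\int f'q$ if $f$ is
Lipschitz. For bounded measurable $\phi$ define
\[
\cE(\phi)=\int\phi q-E[(1+S)\phi(W)] .
\]
The next lemma is essentially the device of \citet{SZ}.

\begin{lemma}\label{trap}
If $\psi$ and $\phi+\psi$ are bounded and nondecreasing, then
\[
|\cE(\phi)|\le E[D\,(\phi+2\psi)(W)]+2\tau\|\phi\|_\infty .
\]
In particular, $|\cE(\phi)|\le E|D\phi(W)|+2\tau\|\phi\|_\infty$ for every bounded
monotone $\phi$.
\end{lemma}

\begin{proof}
Let $\bar\phi$ be the average of $\phi$ over $J$, and let
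$B_\phi=\bar\phi-(\phi(W)+\phi(W'))/2$, with $B_\phi=0$ if $\Delta=0$. Then
$\cE(\phi)=(2\lambda)^{-1}E\Delta^2B_\phi$. A monotone function $\chi$ satisfies
$|B_\chi|\le|\chi(W)-\chi(W')|/2$. Applying this to $\phi+\psi$ and to $\psi$ gives
$|B_\phi|\le|\chi(W)-\chi(W')|/2$ with $\chi=\phi+2\psi$. Hence
\[
\Delta^2|B_\phi|\le\tfrac12\Delta^*\Delta(\chi(W)-\chi(W'))
+2\|\phi\|_\infty\Delta^2\one(|\Delta|>\Delta^*).
\]
By exchangeability, the first term has expectation $2\lambda E[D\chi(W)]$.
\end{proof}

\subsection{Properties of the Stein solution}

\begin{lemma}\label{gl}
There are $x_-<0<x_+$ and $\kappa\ge1$, depending only on $g$, such that:
\begin{itemize}
\item[(a)] on each of $(-\infty,x_-)$ and $(x_+,\infty)$, $g$ is nondecreasing,
has the sign of $x$, and satisfies $c_1+|g|\le\kappa|g|$;
\item[(b)] $\int_{x_-}^{x_+}|g|\le\kappa$;
\item[(c)] $\min(F,T)/p\le\kappa/(c_1+|g|)$ everywhere;
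\item[(d)] $g+g_1$ is nondecreasing for some nondecreasing $g_1$ with
$0\le g_1\le\kappa c_1$.
\end{itemize}
Under \textup{(G1)} one may take $\kappa=4$.
\end{lemma}

\begin{proof}
Assume (G1). Take $g_1=0$ and define $x_\pm$ by $G(x_\pm)=1$, so that the integral
in (b) equals $2$. From $1\ge\int_0^{x_+}p\ge c_1x_+/e$ we get $x_+\le e/c_1$.
Hence $g(x)\ge1/x_+\ge c_1/e$ for $x>x_+$, and (a) follows on the right. For
$x,v\ge0$, convexity gives $G(x+v)-G(x)\ge\max(G(v),vg(x))$. Integrating over $v$
yields
\begin{equation}\label{mills}
T(x)/p(x)\le\min(1/c_1,1/g(x)),\qquad x\ge0,
\end{equation}
as in Lemma 4.2 of \citet{CS}. The negative half-line is symmetric, which
completes (a) and (c).

Under (G2), take $x_\pm=\pm L$ and let $g_1(x)$ be the negative variation of $g$ on
$(-\infty,x]$. It is bounded. Outside $[-L,L]$, $|g|$ is bounded away from zero,
and $\min(F,T)/p\le1/|g|$ as before. On $[-L,L]$ both $g$ and $1/p$ are bounded.
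So all four claims hold for large $\kappa$.
\end{proof}

\begin{lemma}\label{key}
Let $-\infty\le y<z<\infty$ and $t=T(z)/T(y)$. Let $b\le a$ be finite, and put
$B=[b,a]\cap(y,\infty)$. Then
\begin{align*}
|M(z)-tM(y)|\le C\Big\{&E[(\xi+|D|)\one(W>y)]+\int_BK|g|\,dx+\tau\\
&+E[(1+|S|+|D|)\one(W\notin[b,a])]\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $h(w)=t\one(w>y)-\one(w>z)$, so that $Eh(Y)=0$, $|h|\le1$ and
$Eh(W)=tM(y)-M(z)$. The corresponding Stein solution is
\[
f(w)=\frac1{p(w)}\int_{-\infty}^whp=-\frac1{p(w)}\int_w^\infty hp .
\]
It vanishes on $(-\infty,y]$ and satisfies $0\le f\le\min(F,T)/p$. Put $u=gf$ and
$\phi=u+h$. Then $f'=\phi$ almost everywhere, and Lemma \ref{gl}(c) gives
\begin{equation}\label{fb}
0\le f\le\frac{\kappa}{c_1+|g|},\qquad |u|\le\kappa,\qquad|\phi|\le\kappa+1 .
\end{equation}
By \eqref{anti}, $Eu(W)=\int\phi q-E[Rf(W)]$. Therefore
\begin{equation}\label{stein}
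Eh(W)=-\cE(h)-\cE(u\one_{B^c})-\cE(u\one_B)-E[S\phi(W)]+E[Rf(W)].
\end{equation}
The last two terms together are at most $CE[\xi\one(W>y)]$ in absolute value.
Lemma \ref{trap}, applied to the two indicators in $h$, gives
$|\cE(h)|\le2E[|D|\one(W>y)]+4\tau$.

Next, $|u\one_{B^c}|\le\kappa\one_{[b,a]^c}$ and $1+S\ge0$. Apply Lemma \ref{trap}
to the indicators of $(-\infty,b)$ and $(a,\infty)$ to bound the integral of $q$
over these sets. This gives
\[
|\cE(u\one_{B^c})|\le CE[(1+|S|+|D|)\one(W\notin[b,a])]+C\tau .
\]

It remains to treat $u\one_B$. For $v<w$ we claim that
\begin{equation}\label{prod}
u(w)-u(v)\ge-(\kappa+1)\int_v^w|g|-\frac\kappa{c_1}\big(g_1(w)-g_1(v)\big).
\end{equation}
Indeed, along a partition $(v_i)$ of $[v,w]$, the increments of $u$ are
\[
g(v_{i+1})\big(f(v_{i+1})-f(v_i)\big)+f(v_i)\big(g(v_{i+1})-g(v_i)\big).
\]
As the mesh tends to zero, the first terms sum to $\int_v^wg\phi$ in the limit,
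since $g$ is locally bounded with countably many discontinuities. The second terms
are bounded below using $0\le f\le\kappa/c_1$ and Lemma \ref{gl}(d). This proves
\eqref{prod}. Now define
\begin{align*}
\psi_0(w)&=\kappa\one(w>y)\{g_1(w)/c_1+\one(w\ge b)+\one(w>a)\},\\
\psi(w)&=\psi_0(w)+(\kappa+1)\int_{-\infty}^w|g|\one_B .
\end{align*}
The function $\psi$ is bounded and nondecreasing. So is $u\one_B+\psi$. Between two
points of $B$ this follows from \eqref{prod}. On entering or leaving $B$, the
function $u\one_B$ falls by at most $\kappa$, while $\psi_0$ rises by at least
$\kappa$. Moreover $|u\one_B|+\psi_0\le C\one_{(y,\infty)}$. By Lemma \ref{trap},
\eqref{K} and Fubini's theorem,
\[
|\cE(u\one_B)|\le CE[|D|\one(W>y)]+2(\kappa+1)\int_BK|g|\,dx+2\kappa\tau .
\]
Substituting these bounds into \eqref{stein} finishes the proof.
\end{proof}

\subsection{Decay of the tail of $W$}

In this subsection $\Delta^*\ge|\Delta|$. Fix $r,s\in[1,\infty)$ with $\|\xi\|_s$
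and $\|D\|_r$ finite, and let
\[
\omega(t)=\|\xi\|_s\,t^{1-1/s}+\|D\|_r\,t^{1-1/r}.
\]
H\"older's inequality gives $E[(\xi+|D|)\one_U]\le\omega(P(U))$ for every event
$U$. By \eqref{K} and $E\Delta^2>0$, we have $\|D\|_r>0$. Thus $\omega$ is
nondecreasing, and $\omega(t)/t$ decreases continuously from $\infty$ to $0$.
Define $\theta>0$ by
\begin{equation}\label{theta}
\theta=2\kappa\,\omega(\theta).
\end{equation}

\begin{lemma}\label{decay}
Suppose $\theta<1$, and let $a=\inf\{x:M(x)\le\theta\}$. If $x_+\le x_0<a$, then
\[
\int_{x_0}^aM(x)^{1-1/r}g(x)\,dx\le5\ell_r\,M(x_0)^{1-1/r}.
\]
\end{lemma}

\begin{proof}
Fix $x\in(x_0,a)$. Then $M(x)>\theta$, so $\omega(M(x))\le M(x)/(2\kappa)$. The
function $w\mapsto\one(w>x)\{1/g(x)-1/g(w)\}$ is bounded and nondecreasing. By
\eqref{anti} and Lemma \ref{gl}(a),
\[
\frac{q(x)}{g(x)}\ge E\Big[\Big(1+\frac R{g(W)}\Big)\one(W>x)\Big]
\ge M(x)-\kappa\,\omega(M(x))\ge\frac{M(x)}2 .
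\]
Let $Q(x)=\int_x^\infty q$. Lemma \ref{trap} gives
$|Q(x)-M(x)|\le\omega(M(x))\le M(x)/2$. Hence on $(x_0,a)$,
\[
M^{1-1/r}g\le2qM^{-1/r}\le3qQ^{-1/r},\qquad \theta/2\le Q\le3M(x_0)/2 .
\]
Since $Q'=-q$ almost everywhere, the integral in the lemma is at most
\[
3\int_{\theta/2}^{3M(x_0)/2}t^{-1/r}\,dt .
\]
For $r>1$ this is at most $\frac92\ell_rM(x_0)^{1-1/r}$. For $r=1$ it is at most
$3\log(3/\theta)\le5\ell_1$, because $\theta\ge2E|D|$ by \eqref{theta}.
\end{proof}

\section{Proof of main results}\label{s5}

\subsection{Proof of Theorem \ref{t2}}

We may assume that the norms in \eqref{cond} are finite and that $z>y$. Take
$\omega$ and $\theta$ as above. If $\theta\ge\pi/2$, then
\[
\omega(\pi)/\pi\ge\omega(2\theta)/(2\theta)\ge1/(4\kappa),
\]
and \eqref{cond} is trivial. So assume $\theta<\pi/2\le1/2$. Put $N(x)=P(W<x)$ and
\[
a=\inf\{x:M(x)\le\theta\},\qquad b=\sup\{x:N(x)\le\theta\}.
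\]
These numbers are finite, $M(a)\le\theta$ and $N(b)\le\theta$. Also $b\le a$,
since otherwise $1\le M(a)+N(b)<1$.

Apply Lemma \ref{key}, with $\tau=0$. The first expectation there is at most
$\omega(\pi)$. The last is at most
$2\theta+2\omega(\theta)=(4\kappa+2)\omega(\theta)\le C\omega(\pi)$. It remains to
show that
\begin{equation}\label{left}
\int_BK|g|\,dx\le C\ell_r\|D\|_r\pi^{1-1/r}.
\end{equation}
Because $ED=0$, H\"older's inequality gives
\[
K(x)\le\|D\|_r\min\{M(x),1-M(x)\}^{1-1/r}.
\]
We split $B$ into three parts, and use $M\le\pi$ on $B$.

On $B\cap[x_-,x_+]$, Lemma \ref{gl}(b) bounds the integral by
$\kappa\|D\|_r\pi^{1-1/r}$. On $B\cap(x_+,\infty)$, Lemma \ref{decay} with
$x_0=\max(y,x_+)$ bounds it by $5\ell_r\|D\|_r\pi^{1-1/r}$. On
$B\cap(-\infty,x_-)$ we use
\[
\min(M,1-M)\le2M(1-M)\le2\pi N\quad\text{almost everywhere}.
\]
Lemma \ref{decay}, applied to $(-W,-W')$ and the function $-g(-x)$, gives
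$\int_b^{x_-}N^{1-1/r}|g|\le5\ell_r$ whenever $b<x_-$. So this part contributes at
most $10\ell_r\|D\|_r\pi^{1-1/r}$. This proves \eqref{left}, and division by $\pi$
gives \eqref{cond}. Taking $y=-\infty$ and $s=1$ gives \eqref{BE}. \qed

\subsection{Proof of Theorem \ref{t1}}

Assume $\eps_r<\infty$. By Theorem \ref{t2} with $s=r$, there is
$\eta=C\ell_r\eps_r$ such that for all $-\infty\le y<z$,
\[
|M(z)-tM(y)|\le\eta M(y)^{1-1/r},\qquad t=T(z)/T(y).
\]
Write $m=M^{1/r}$ and $d=M^{1/r}-T^{1/r}$, and suppose $t\ge1/2$. If $m(y)>0$, then
\[
\Big|\frac{m(z)^r}{t\,m(y)^r}-1\Big|\le\frac{2\eta}{m(y)} .
\]
We have $(1+v)^{1/r}\le1+v/r$ for $v\ge0$, and $(1-v)^{1/r}\ge1-2v/r$ for
$0\le v\le1/2$. Since $T(z)^{1/r}=t^{1/r}T(y)^{1/r}$, it follows that
\begin{align}
d(z)&\le t^{1/r}d(y)+2\eta/r,\label{up}\\
d(z)&\ge t^{1/r}d(y)-4\eta/r\qquad\text{if }m(y)\ge4\eta .\label{lo}
\end{align}
Inequality \eqref{up} is also true when $m(y)=0$, for then $m(z)=0$.

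Fix $z$. Define $y_j$ by $T(y_j)=2^{-j}$, so that $y_0=-\infty$ and $d(y_0)=0$. Let
$n$ be the largest index with $y_n<z$; then $T(z)/T(y_n)\ge1/2$. Note that
$\sum_{j\ge0}2^{-j/r}\le2r$.

Iterating \eqref{up} gives $d(y_n)\le4\eta$, and one more step gives
$d(z)\le6\eta$. If $m(y_j)\ge4\eta$ for all $j\le n$, then \eqref{lo} gives in the
same way $d(z)\ge-12\eta$. Otherwise, let $j\le n$ be the first index with
$m(y_j)<4\eta$. Iterating \eqref{lo} up to $j$ gives $d(y_j)\ge-8\eta$. Hence
$T(z)^{1/r}\le T(y_j)^{1/r}\le12\eta$, and again $d(z)\ge-12\eta$. Thus
$|d(z)|\le12\eta$, which is \eqref{main}. \qed

\subsection{Proof of Corollary \ref{c1}}

By Theorem \ref{t1}, $|\sqrt M-\sqrt T|\le\eta$ with $\eta=C\eps_2$. Therefore
$T-M\le2\eta\sqrt T$ and $M-T\le\min(M,2\eta\sqrt T+\eta^2)$, which proves (i).

In (ii) we have $T(z)^{1/r}\ge1/e$, so $|(M(z)/T(z))^{1/r}-1|\le C\eps_r$. When the
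right side is at most $1/2$, we may take logarithms and multiply by $r$.

For (iii), recall that $|Eh(W)-Eh(Y)|\le\|h'\|_\infty\int|M-T|$. For $z\ge0$,
\eqref{mills} gives $T(z)\le e^{-G(z)}$. Convexity and $x_+\le e/c_1$ give
$G(z)\ge c_1z/e-1$. So $\int_0^\infty\sqrt T\le C/c_1$. Also
\[
\int_0^\infty\min(M(z),\eps_2^2)\,dz\le\int_0^\infty\min(z^{-2}EW^2,\eps_2^2)\,dz
=2\eps_2\|W\|_2 .
\]
Now integrate (i) over $z>0$, and do the same for $-W$. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $\sigma=E|S|+E|R|/c_1$; we may assume $\sigma\le1$. Use Section \ref{s4} with
$\Delta^*=\delta$. Then
\[
D=\delta(g(W)+R)/2,\qquad K=\delta q/2,\qquad
2\tau=\lambda^{-1}E\Delta^2\one(|\Delta|>\delta).
\]

We first bound $E|g(W)|$. Let $f_0=T/p$ on $(0,\infty)$ and $f_0=-F/p$ on
$(-\infty,0]$. By \eqref{mills} and its mirror image, $|f_0|\le1/c_1$ and
$0\le gf_0\le1$. The function $f_0-\one_{(0,\infty)}/c_1$ is Lipschitz, with
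derivative $gf_0-1\ge-1$. Hence \eqref{q} and \eqref{anti} give
\[
1+E|R|/c_1\ge E[(g(W)+R)f_0(W)]\ge q(0)/c_1-(1+ES).
\]
Thus $q(0)\le3c_1$. It follows that
\[
E|g(W)|\le2q(0)+E|R|\le7c_1,\qquad E|D|\le4c_1\delta .
\]

The interval on which $|g|\le1/\delta$ has $W$-probability at least $1-7c_1\delta$.
So there are finite $b\le0\le a$ with $|g|\le1/\delta$ on $(b,a)$ and
$P(W\notin[b,a])\le8c_1\delta$. The functions
$\phi_\pm=\min\{\delta\max(\pm g,0),1\}$ are monotone and bounded by $1$. By Lemma
\ref{trap},
\[
\int_b^aK|g|\le\frac12\int(\phi_++\phi_-)q
\le\frac\delta2E|g(W)|+E|S|+E|D|+2\tau .
\]
Since $E\xi\le\sigma$, Lemma \ref{key} with $y=-\infty$ gives \eqref{lind}. \qed

\subsection{Proof of Theorem \ref{tcw}}

Here constants depend on $\rho$ and $\alpha$, and $n$ is large. The function
\[
g(w)=2kAw^{2k-1}-\alpha w
\]
satisfies (G2). As in \citet{EN}, introduce an auxiliary field $\zeta$ so that
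$(\zeta,X)$ has law proportional to
\[
\exp\Big(-\frac{nt^2}{2\beta}+t\sum_ix_i\Big)\,dt\prod_id\rho(x_i).
\]
The marginal of $X$ is the Curie--Weiss law. Given $\zeta=t$, the spins are
independent with law $d\rho_t(x)=e^{tx-\Lambda(t)}d\rho(x)$. The variable
$V=n^{1/(2k)}\zeta$ has density proportional to
$\exp\{-nH(n^{-1/(2k)}v)+\alpha v^2/2\}$, and
\begin{equation}\label{V}
V=\beta W+(\beta n^{1/k-1})^{1/2}Z ,
\end{equation}
with $Z$ standard normal and independent of $X$.

Choose an index $I$ uniformly, and replace $X_I$ by a fresh draw from $\rho_\zeta$.
Let $W'$ be the resulting value of $W$. The pair $(W,W')$ is exchangeable given
$\zeta$, and hence exchangeable. Take $\lambda=n^{1/k-2}$ and $\Delta^*=|\Delta|$.

\begin{lemma}\label{cwl}
For $2\le r\le n$, we have $\eps_r\le C(r/n)^\gamma$.
\end{lemma}

\begin{proof}
By \eqref{rho}, $\rho$ has mean zero and $0\le\Lambda(t)\le t^2/2$. Hence
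$\int e^{vx}d\rho_t(x)\le e^{t^2+v^2}$, and so $\rho_t(|x|>v)\le2e^{t^2-v^2/4}$ for
$v>0$. This gives
\begin{equation}\label{mom}
\Big(\int|x|^{2m}d\rho_t(x)\Big)^{1/m}\le Cm(1+t^2),\qquad m\ge1 .
\end{equation}
In particular $\Lambda''(t)\le C(1+t^2)$ and $|\Lambda'(t)|\le C(1+|t|)$. Combining
this with the Taylor expansion of the analytic function $H$ at zero, we get, for
all $t$,
\begin{equation}\label{Hb}
\begin{gathered}
H(t)\le Ct^{2k},\qquad|H''(t)|\le Ct^2,\\
|H'(t)-2kAt^{2k-1}|\le C|t|^{2k-1+2k\gamma}.
\end{gathered}
\end{equation}
The first of these bounds keeps the normalizing integral for $V$ away from zero.
By \eqref{rho}, the density of $V$ is therefore at most
$C\exp\{-c\min(v^{2k},n^{1-1/k}v^2)\}$. So
$\|V\|_m\le C(m^{1/(2k)}+(mn^{1/k-1})^{1/2})$. Since $\beta W=E(V|W)$, we conclude
that
\begin{equation}\label{Vm}
\|V\|_m+\|W\|_m\le Cm^{1/(2k)},\qquad1\le m\le2n .
\end{equation}

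We begin with $R$. Write $\bar X=n^{-1}\sum_iX_i$. Then
\[
E(\Delta|\zeta,X)=\lambda n^{1-1/(2k)}(\bar X-\Lambda'(\zeta)),\qquad
\bar X=E(\zeta|W)/\beta .
\]
Therefore
\[
g(W)+R=E\big(n^{1-1/(2k)}H'(\zeta)-\alpha V\,\big|\,W\big).
\]
By \eqref{Hb}, the variable inside the expectation differs from $g(V)$ by at most
$Cn^{-\gamma}|V|^{2k-1+2k\gamma}$. Expand the polynomial $g(V)$ using \eqref{V}.
Odd powers of $Z$ have mean zero, and $|\beta-1|\le Cn^{1/k-1}$, so
\[
|E(g(V)|W)-g(W)|\le Cn^{1/k-1}(1+|W|)^{2k-1}.
\]
Now $n^{1/k-1}\le n^{-\gamma}$ and $c_1+|g(w)|\ge c(1+|w|)^{2k-1}$. Hence
\[
\frac{|R|}{c_1+|g(W)|}\le Cn^{-\gamma}(1+|W|)^{2k\gamma}.
\]
As $2k\gamma\le2$, the $L^r$ norm of this is at most $C(r/n)^\gamma$ by \eqref{Vm}.

Next, $1+S$ and $D$ are the conditional expectations, given $W$, of
\[
\frac1{2n}\sum_i\int(X_i-x)^2\,d\rho_\zeta(x)
\quad\text{and}\quad
\frac1{2n}\sum_i\int(X_i-x)|X_i-x|\,d\rho_\zeta(x).
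\]
Given $\zeta$, these are averages of independent identically distributed terms,
with means $\Lambda''(\zeta)=1-H''(\zeta)$ and $0$, respectively. By \eqref{mom},
each term has conditional $L^m$ norm at most $Cm(1+\zeta^2)$.

We use Bernstein's inequality \citep[Theorem 2.8.1]{Ve} in the following form. If
$n$ independent centered variables have $L^m$ norms at most $B_0m$ for all $m\ge1$,
then their average has $L^r$ norm at most $CB_0(\sqrt{r/n}+r/n)$. Together with
Jensen's inequality, \eqref{Hb} and \eqref{Vm}, this gives
\[
\|S\|_r+\|D\|_r\le C\|\zeta^2\|_r+C\sqrt{r/n}\,\|1+\zeta^2\|_r\le C(r/n)^{1/k}.
\]
Since $\gamma\le1/k$ and $r\le n$, the lemma follows.
\end{proof}

Theorem \ref{t1} and Lemma \ref{cwl} give \eqref{cw1}. For $z\ge0$, the number
$r=\max\{2,-\log T(z)\}$ is at most $C(1+z^{2k})$, because
$T(z)\ge\int_z^{z+1}p$. If $z\le cn^{1/(2k)}$ with $c$ small and $n$ large, then
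$r/n$ is small enough for Lemma \ref{cwl} and Corollary \ref{c1}(ii) to apply. They
give the bound $Cr^{1+\gamma}n^{-\gamma}$, which proves \eqref{cw2}. \qed

\end{document}
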